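\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Koll\'ar's conjectures for complete intersections]
{Koll\'ar's gap conjecture and minimal volumes for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$L^2$ extension theorem, complex singularity exponent, Sylvester's sequence, complete intersection, Newton polyhedron}

\begin{abstract}
Koll\'ar conjectured that a complex singularity exponent in $n$ variables which is less than $1$ is at most the sum of the reciprocals of the first $n$ Sylvester numbers. We prove this sharp bound, in every dimension, whenever the failure of integrability is detected by a weight in some embedding as a complete intersection, of arbitrary codimension. This covers Newton non-degenerate complete intersections, and exponents computed by valuations whose graded ring is a complete intersection. We also prove Koll\'ar's conjecture on the minimal volume of klt pairs with standard coefficients for all weighted complete intersections. The two conjectures are not proved in full generality.
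\end{abstract}

\maketitle

\section{Introduction}

By the strong openness theorem of Guan and Zhou \cite{GZ14}, the exponents $c$ for which $|F|^2e^{-c\varphi}$ is integrable near a point can always be increased slightly. For an arbitrary plurisubharmonic function $\varphi$ the gain may be as small as one likes. For weights defined by holomorphic functions there is a uniform phenomenon: if $|f|^{-2c}$ is locally integrable for one $c$ close enough to $1$, depending only on the dimension, then it is so for all $c<1$. This follows from the ascending chain condition conjectured in \cite{DK01} and proved in \cite{dFEM10,HMX14}. Those proofs do not say how close is close enough. The present paper is about the exact answer.

\subsection{Outline of the main results and organization}

The rest of this section states two conjectures of Koll\'ar and our results on them. Section 2 collects the lemmas. Section 3 states three propositions on lattice polytopes, which are proved in Section 4. The theorems and corollaries are proved in Section 5.

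Sylvester's sequence $2,3,7,43,1807,\dots$ is defined by $s_1=2$ and $s_{i+1}=s_i^2-s_i+1$. Put $\sigma_0=0$ and
$$\sigma_n:=\sum_{i=1}^n\frac1{s_i}=1-\prod_{i=1}^n\frac1{s_i}=1-\frac1{s_{n+1}-1}.$$
We write $\one=(1,\dots,1)$. For $u\in\R^m_{\geq0}$ we put $|u|=\sum u_i$, and for a power series $g=\sum g_\nu y^\nu$ we put
$$u(g):=\min\{\langle u,\nu\rangle: g_\nu\neq0\}.$$
For a tuple $f=(f_1,\dots,f_q)$ we put $u(f)=\min_a u(f_a)$ and $|f|^2=\sum|f_a|^2$.

\subsection{Koll\'ar's gap conjecture}

Let $c_o(f)$ be the supremum of the numbers $c$ such that $|f|^{-2c}$ is integrable near $o\in\C^n$. The following is due to Koll\'ar (see \cite{Kol97,Kol08}).

\medskip
\emph{\textbf{Gap conjecture:} If $c_o(f)<1$, then $c_o(f)\leq\sigma_n$.}
\medskip

Equality holds for $z_1^{s_1}+\dots+z_n^{s_n}$. The case $n\leq2$ is classical, and the case $n=3$ goes back to \cite{Kol94}. The same bound is expected on singular varieties; see \cite{LS23}, and \cite{HS26} for recent computations of gaps on surfaces. For sums of powers $\sum z_i^{a_i}$ the conjecture is the theorem of Curtiss on unit fractions, of which Soundararajan \cite{Sou05} gave a short proof. Its counterpart for lattice simplices is a theorem of Averkov, Kr\"umpelmann and Nill \cite{AKN15}.

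Let $X\subset(\C^{n+r},o)$ be a normal germ of dimension $n$ whose ideal is generated by $h_1,\dots,h_r$. Its residue form $\omega_X$ is defined on $X_{\rm reg}$ by
$$dh_1\wedge\dots\wedge dh_r\wedge\omega_X=dy_1\wedge\dots\wedge dy_{n+r}.$$
The germ is \emph{log terminal} if $|\omega_X|^2$ is integrable near $o$. In that case let $c_o(X,f)$ be the supremum of the numbers $c$ such that $|f|^{-2c}|\omega_X|^2$ is integrable near $o$. If $X$ is smooth, this is the usual exponent of $f|_X$, whatever the embedding.

\begin{Theorem}\label{t:gap}
Let $X=\{h_1=\dots=h_r=0\}\subset(\C^{n+r},o)$ be a log terminal complete intersection of dimension $n$. Let $f=(f_1,\dots,f_q)$ be holomorphic germs vanishing at $o$, not all zero on $X$. Assume that some $w\in\R^{n+r}_{\geq0}$ satisfies
\begin{equation}\label{e:detect}
|w|-\sum_{j=1}^rw(h_j)<w(f).
\end{equation}
Then $c_o(X,f)\leq\sigma_n$.
\end{Theorem}

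Condition \eqref{e:detect} is the usual weighted test for $c_o(X,f)<1$. The theorem says that once this test succeeds, the exponent drops below $1$ by the full conjectured amount. The bound depends only on $n$: nothing is assumed about the number or the degrees of the equations.

Call $(h_1,\dots,h_r,f_1)$ \emph{Newton non-degenerate} if, for every strictly positive weight, the initial forms of $h_1,\dots,h_r$ have independent differentials at their common zeros in $(\C^*)^{n+r}$, and the same holds for the initial forms of $h_1,\dots,h_r,f_1$.

\begin{Corollary}\label{c:newton}
Let $X$ be a log terminal complete intersection of dimension $n$, not contained in a coordinate hyperplane, and let $(h_1,\dots,h_r,f_1)$ be Newton non-degenerate. If $c_o(X,f_1)<1$, then $c_o(X,f_1)\leq\sigma_n$.
\end{Corollary}

For a smooth germ we are free to choose the embedding, and this leads to an intrinsic statement. For a prime divisor $E$ over $o\in\C^n$, let $A(E)$ be its log discrepancy, and let $\gr_E\mathcal O_n$ be the graded ring of the valuation $\operatorname{ord}_E$.

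\begin{Corollary}\label{c:val}
Let $f$ be a non-zero tuple of holomorphic germs at $o\in\C^n$. Suppose that there is a prime divisor $E$ over $o$ such that $A(E)<\operatorname{ord}_E(f)$ and $\gr_E\mathcal O_n$ is a finitely generated complete intersection. Then $c_o(f)\leq\sigma_n$. In particular, the gap conjecture holds for every exponent computed by such a divisor.
\end{Corollary}

The use of other embeddings matters already for smooth germs, as the following variant of an example in \cite{KSC04} shows. Let $f=Q^2+\sum z_i^5$ on $\C^4$, where $Q=\sum z_i^2$. In any coordinates, the matrix of $Q$ has non-zero entries along some permutation. Hence $u(f)\leq2u(Q)\leq|u|$ for every weight $u$, and the test with $r=0$ always fails. Now embed $\C^4$ in $\C^5$ by $h=y-Q$, and write $f=y^2+\sum z_i^5$. Give $z_i$ the weight $1/5$ and $y$ the weight $1/2$. Then \eqref{e:detect} reads $9/10<1$.

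\subsection{Koll\'ar's conjecture on the minimal volume}

The global counterpart of the gap conjecture is the following (see \cite{Kol94}, and the discussions in \cite{Tot22,ET23}).

\medskip
\emph{\textbf{Volume conjecture:} Let $(V,\Delta)$ be a projective klt pair of dimension $k$, with coefficients of the form $1-1/b$, $b\in\mathbb Z_{>0}$, and with $K_V+\Delta$ ample. Then $(K_V+\Delta)^k\geq(s_{k+3}-1)^{-k}$.}
\medskip

Many of the known examples of very small volume are weighted hypersurfaces \cite{Tot22,ET23}. We show that no weighted complete intersection violates the conjecture.

Let $R=\C[y_1,\dots,y_m]/(h_0,\dots,h_r)$ be a normal graded ring of dimension $k+1=m-r-1\geq2$. The degrees $w_i$ of the $y_i$ are positive integers with greatest common divisor $1$, and $h_j$ is homogeneous of degree $d_j$. After eliminating variables we may assume that no $h_j$ has a linear term. Put
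$$a=\sum d_j-|w|,\qquad d=\max d_j.$$
Let $V=\operatorname{Proj}R$, and let $\Delta$ be the branch divisor of the Seifert fibration $\operatorname{Spec}R\setminus\{o\}\to V$. Its coefficients have the form $1-1/b$. The pair $(V,\Delta)$ is klt exactly when $\operatorname{Spec}R\setminus\{o\}$ is log terminal, and $K_V+\Delta\sim_{\mathbb Q}a\,\mathcal O_V(1)$ (see \cite{Wat81}). Thus $K_V+\Delta$ is ample exactly when $a>0$, and
\begin{equation}\label{e:vol}
(K_V+\Delta)^k=a^k\,\frac{d_0\cdots d_r}{w_1\cdots w_m}.
\end{equation}

\begin{Theorem}\label{t:vol}
If $(V,\Delta)$ is klt and $a>0$, then
$$a\geq\frac{d}{s_{k+3}-1}\qquad\text{and}\qquad(K_V+\Delta)^k\geq\frac1{(s_{k+3}-1)^k}.$$
\end{Theorem}

Both inequalities are equalities for $y_1^{s_1}+\dots+y_{k+2}^{s_{k+2}}=0$. This is Koll\'ar's example of $\mathbb P^k$ with $k+2$ general hyperplanes, taken with coefficients $1-1/s_i$. No quasi-smoothness or genericity is assumed in Theorem \ref{t:vol}.

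\subsection{The method and its scope}

As in \cite{DK01,GZ14}, the analytic input is the $L^2$ extension theorem, applied with a varying parameter. It turns the problem into one about a Minkowski sum of Newton polytopes.

For one polytope, sharp bounds come from the product--sum inequalities of Hensley, Pikhurko and Averkov \cite{Hen83,Pik01,Av12}, combined with Soundararajan's argument, as in \cite{AKN15}. The case $r=0$ of Proposition \ref{p:main} is a variant of that work, and we do not claim it as new. To treat several polytopes we use three further steps.
\begin{enumerate}
\item A determinant estimate gives a product--sum inequality in which every equation contributes the reciprocal of its degree.
\item A levelling procedure cancels each equation against one variable and preserves these inequalities.
\item An exchange of roles between the function and the equation of largest degree removes all restrictions on the degrees.
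\end{enumerate}

We do not settle either conjecture in general. In particular, we have no argument for an exponent $c_o(f)<1$ when none of the divisors with $A(E)<\operatorname{ord}_E(f)$ has a complete intersection as its graded ring and no embedding satisfies \eqref{e:detect}.

\section{Some lemmas used in the proof of the main theorems}

\subsection{$L^2$ extension and weighted orders}

We use the theorem of Ohsawa and Takegoshi \cite{OT87} in the following form; see \cite{GZ12} for the optimal constant.

\begin{Theorem}\label{t:OT}
Let $M$ be a Stein manifold and $\varphi$ a plurisubharmonic function on $M$. Let $h$ be a holomorphic function with $|h|<\rho$, and with $dh\neq0$ on $H=\{h=0\}$. For every holomorphic form $\eta$ of top degree on $H$ with $\int_H|\eta|^2e^{-\varphi}<\infty$, there is a holomorphic form $\Theta$ of top degree on $M$ such that $\Theta=dh\wedge\eta$ along $H$ and
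$$\int_M|\Theta|^2e^{-\varphi}\leq C_0\,\rho^2\int_H|\eta|^2e^{-\varphi},$$
where $C_0$ is an absolute constant.
\end{Theorem}

The next lemma is a standard consequence of inversion of adjunction. We include an analytic proof.

\begin{Lemma}\label{l:weights}
Let $X=\{h_1=\dots=h_r=0\}\subset(\C^m,o)$ be a normal complete intersection, and let $c\geq0$. If $|f|^{-2c}|\omega_X|^2$ is integrable near $o$, then
$$|u|\geq c\,u(f)+\sum_{j=1}^ru(h_j)\qquad\text{for all }u\in\R^m_{\geq0}.$$
\end{Lemma}

\begin{proof}
Choose a polydisc $\Omega=\{|y_i|<\theta\}$ such that all the series converge absolutely on $\overline\Omega$ and the integral over $X_{\rm reg}\cap\Omega$ is finite. Below, $C$ denotes constants independent of the parameter $t>0$.

On $D_t=\{|y_i|<\theta e^{-tu_i}\}$ we have $|f|\leq Ce^{-tu(f)}$ and $|h_j|<\rho_j:=Ce^{-tu(h_j)}$. Put
$$\Omega_t=\{y\in\Omega:|h_j|<\rho_j\text{ for all }j\},\qquad\varphi=c\log\big(|f|^2+e^{-2tu(f)}\big).$$
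Let $\delta$ be an $r\times r$ minor of the Jacobian matrix of $(h_j)$ which does not vanish identically on the germ $X$. The sets
$$M_j=\{y\in\Omega_t:\delta\neq0,\ h_1=\dots=h_j=0\},\qquad 0\leq j\leq r,$$
are Stein manifolds. Apply Theorem \ref{t:OT} successively to $M_r\subset\dots\subset M_0$, starting from $\omega_X$. We get a holomorphic function $F$ on $M_0$, equal to $1$ on $M_r$, such that
$$\int_{M_0}|F|^2e^{-\varphi}\leq C\rho_1^2\cdots\rho_r^2.$$
Being square integrable, $F$ extends holomorphically to $\Omega_t$. Since $o$ lies in the closure of $M_r$, we have $F(o)=1$. The submean inequality on $D_t\subset\Omega_t$ now gives
$$e^{-2t|u|}\,e^{2ct\,u(f)}\leq C\int_{D_t}|F|^2e^{-\varphi}\leq Ce^{-2t\sum u(h_j)}.$$
Let $t\to+\infty$.
\end{proof}

\subsection{Product--sum inequalities}

The first lemma is due to Soundararajan \cite{Sou05}; see also \cite{AKN15}.

\begin{Lemma}\label{l:sound}
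Let $w_1\geq\dots\geq w_n>0$ satisfy $1-(w_1+\dots+w_k)\geq w_1\cdots w_k$ for $1\leq k\leq n$. Then $w_1+\dots+w_n\leq\sigma_n$.
\end{Lemma}

\begin{proof}
We use induction on $n$. Put $x_i=1/s_i$, and suppose that $\sum w_i>\sigma_n$. Then $\prod w_i<1-\sigma_n=\prod x_i$. Let $l$ be the largest index with $\prod_{i=l}^nw_i\leq\prod_{i=l}^nx_i$. By maximality, $\sum_{i=l}^k\log(w_i/x_i)\leq0$ for all $l\leq k\leq n$. Since the $w_i$ decrease, summation by parts gives
$$\sum_{i=l}^n(w_i-x_i)\leq\sum_{i=l}^nw_i\log\frac{w_i}{x_i}\leq0.$$
By induction $\sum_{i<l}w_i\leq\sigma_{l-1}$. Hence $\sum w_i\leq\sigma_n$, a contradiction.
\end{proof}

We extend it to a situation with equations. One should think of $d_j$ as the degree of an equation, and of $\iota_j$ as the first variable occurring in it.

\begin{Lemma}\label{l:level}
Let $w_1\geq\dots\geq w_m>0$. Let $(d_j,\iota_j)_{j\in J}$ be a finite family with $\iota_j\in\{1,\dots,m\}$ and $d_j\geq w_{\iota_j}$. For $0\leq k\leq m$ put $J_k=\{j:\iota_j\leq k\}$ and
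\begin{equation}\label{e:APn}
A_k=\sum_{i\leq k}w_i-\sum_{j\in J_k}d_j,\qquad
P_k=\frac{\prod_{i\leq k}w_i}{\prod_{j\in J_k}d_j},\qquad
n_k=k-\#J_k.
\end{equation}
Assume that
\begin{equation}\label{e:ps}
1-A_k\geq\min\{P_k,w_k\}\qquad(1\leq k\leq m).
\end{equation}
Then $A_m\leq\sigma_n$, where $n=\max_{0\leq k\leq m}n_k$.
\end{Lemma}

\begin{proof}
We use induction on $\#J$. The case $m=0$ is trivial. If $J$ is empty, then \eqref{e:ps} for $k=1$ gives $w_1\leq1/2$. So $P_k\leq w_k$, and Lemma \ref{l:sound} applies.

Otherwise choose $j_0\in J$ for which $\iota:=\iota_{j_0}$ is largest, and put $d=d_{j_0}$.

Suppose first that $\sum_{i\geq\iota}w_i\leq d$. Then $A_m\leq A_{\iota-1}$, and the induction hypothesis applies to $w_1,\dots,w_{\iota-1}$ and $J_{\iota-1}$.

Suppose next that $\sum_{i\geq\iota}w_i>d$. Since $d\geq w_\iota$, we have $m>\iota$. By continuity there is $\lambda\in(0,w_{\iota+1}]$ with
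$$\sum_{i>\iota}\max\{w_i-\lambda,0\}=d-w_\iota.$$
Let $e>\iota$ be the largest index with $w_e\geq\lambda$. Then
\begin{equation}\label{e:l1}
\sum_{i=\iota}^ew_i-d=(e-\iota)\lambda.
\end{equation}
As $w_i\geq\lambda$ for $i\leq e$, it follows that
$$\prod_{i=\iota}^e\frac{w_i}{\lambda}\geq1+\sum_{i=\iota}^e\Big(\frac{w_i}\lambda-1\Big)=\frac d\lambda,$$
that is,
\begin{equation}\label{e:l2}
\lambda^{e-\iota}\leq\frac1d\prod_{i=\iota}^ew_i.
\end{equation}

Replace $w_\iota,\dots,w_e$ by $e-\iota$ copies of $\lambda$, delete $j_0$, and keep the other pairs $(d_j,\iota_j)$. Denote the new data by primes. The sequence $w'$ is non-increasing and has length $m-1$, and $d_j\geq w'_{\iota_j}$ still holds. We check \eqref{e:ps} for the new data.
\begin{itemize}
\item For $k<\iota$ nothing has changed.
\item For $k\geq e-1$, \eqref{e:l1} and \eqref{e:l2} give $A'_k=A_{k+1}$ and $P'_k\leq P_{k+1}$. Also $w'_k\leq w_{k+1}$ and $n'_k=n_{k+1}$.
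\item For $\iota\leq k<e-1$ we have $1-A'_k\geq1-A'_{e-1}+\lambda>\lambda=w'_k$, and $n'_k<n'_{e-1}$.
\end{itemize}
So the new data satisfy the hypotheses, with $\max n'_k\leq n$. By induction $A_m=A'_{m-1}\leq\sigma_n$.
\end{proof}

\subsection{A determinant estimate}

Call a vector \emph{substochastic} if its entries are non-negative with sum at most $1$. The following is the classical total unimodularity of incidence matrices.

\begin{Lemma}\label{l:det}
If each column of a real square matrix $M$ is a difference of two substochastic vectors, then $|\det M|\leq1$.
\end{Lemma}

\begin{proof}
Let $\mathbf e_1,\mathbf e_2,\dots$ be the standard basis and put $\mathbf e_0=0$. Each column is a convex combination of the vectors $\mathbf e_a-\mathbf e_b$, so by multilinearity we may assume that each column is such a vector. If all columns have sum zero, then $\det M=0$. Otherwise some column is $\pm\mathbf e_a$. Expand along it and use induction on the size.
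\end{proof}

\section{Some propositions on Newton polytopes}

We say that a set $F\subset\N^m$ \emph{involves} the coordinate $i$ if $\nu_i>0$ for some $\nu\in F$. In the first two propositions, $F_0,\dots,F_r$ are finite non-empty subsets of $\N^m$, $w\in\R^m_{>0}$, and $d_0,\dots,d_r$ are positive numbers with
$$\langle w,\nu\rangle\leq d_j\qquad(\nu\in F_j).$$

\subsection{The case of equations of small degree}

\begin{Proposition}\label{p:main}
Assume that $d_0=1$ and $d_j\leq1$ for all $j$. Assume that any $p$ of the sets $F_1,\dots,F_r$ together involve at least $p$ coordinates. If
\begin{equation}\label{e:rep}
\one\in c\conv F_0+\conv F_1+\dots+\conv F_r
\end{equation}
for some $c\in[0,1)$, then $|w|-(d_1+\dots+d_r)\leq\sigma_{m-r}$.
\end{Proposition}

\subsection{A symmetric form of Proposition \ref{p:main}}

\begin{Proposition}\label{p:sym}
Assume that, for $p\leq r$, any $p$ of the sets $F_0,\dots,F_r$ together involve at least $p$ coordinates. If $\one$ is an interior point of $\conv F_0+\dots+\conv F_r$ in $\R^m$, then
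$$\sum_{j=0}^rd_j-|w|\geq\frac{\max_jd_j}{s_{m-r+1}-1}.$$
\end{Proposition}

\subsection{A proposition used in the proof of Theorem \ref{t:gap}}

For a finite set $E\subset\N^m$ and $u\in\R^m_{\geq0}$, put $u(E)=\min_{\nu\in E}\langle u,\nu\rangle$.

\begin{Proposition}\label{p:LP}
Let $E_0,\dots,E_r$ be finite non-empty subsets of $\N^{n+r}\setminus\{0\}$. Assume that the condition
\begin{equation}\label{e:star}
|u|\geq t\,u(E_0)+\sum_{j=1}^ru(E_j)\qquad\text{for all }u\in\R^{n+r}_{\geq0}
\end{equation}
holds for $t=0$, and let $\gamma$ be the largest $t$ for which it holds. If $\gamma<1$, then $\gamma\leq\sigma_n$.
\end{Proposition}

\section{Proofs of the propositions}

\subsection{Proof of Proposition \ref{p:main}}

Order the coordinates so that $w_1\geq\dots\geq w_m$. By \eqref{e:rep}, every coordinate is involved in some $F_j$, so $w_i\leq1$ for all $i$.

For $j\in J=\{1,\dots,r\}$, let $\iota_j$ be the first coordinate involved in $F_j$. Then $d_j\geq w_{\iota_j}$. We use the notation \eqref{e:APn}. The $r-\#J_k$ sets $F_j$ with $j\in J\setminus J_k$ involve at most $m-k$ coordinates. Hence $r-\#J_k\leq m-k$, that is, $n_k\leq m-r$. By Lemma \ref{l:level}, it remains to prove \eqref{e:ps}. Fix $k\geq1$, and denote by $\bar\nu$ the vector of the first $k$ coordinates of $\nu$.

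\subsubsection{Step 1: a linear programme}

Consider the non-negative solutions $x_{j,\nu}$, with $j\in\{0\}\cup J_k$ and $\nu\in F_j$, of the system
\begin{equation}\label{e:sys}
\sum_{j,\nu}x_{j,\nu}\,\bar\nu=\one\in\R^k,\qquad\sum_{\nu\in F_j}x_{j,\nu}=1\quad(j\in J_k).
\end{equation}
It has a row for each coordinate $i\leq k$, a row for each $j\in J_k$, and a column for each pair $(j,\nu)$. Its coefficients are integers.

The sets $F_j$ with $j\in J\setminus J_k$ project to zero. So \eqref{e:rep} gives a solution with $\sum_\nu x_{0,\nu}=c$. Choose a basic solution minimizing $c':=\sum_\nu x_{0,\nu}$. Then $c'\leq c<1$. Call a column \emph{active} if $x_{j,\nu}>0$. The active columns are linearly independent.

Pairing the first equation of \eqref{e:sys} with $(w_1,\dots,w_k)$ gives
\begin{equation}\label{e:pair}
\sum_{i\leq k}w_i\leq c'+\sum_{j\in J_k}d_j,\qquad\text{that is,}\qquad A_k\leq c'.
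\end{equation}

\subsubsection{Step 2: equations with one active column}

For $j\in J_k$, let $\kappa_j\geq1$ be the number of active columns $(j,\nu)$. Put
$$J'=\{j\in J_k:\kappa_j=1\},\qquad J''=J_k\setminus J'.$$
For $j\in J'$ let $(j,\nu^j)$ be the active column. Then $x_{j,\nu^j}=1$.

Suppose that $\bar\nu^j=0$ for some $j\in J'$. Then the term $d_j$ can be omitted from the first inequality in \eqref{e:pair}. Thus $1-A_k\geq d_j\geq w_{\iota_j}\geq w_k$, and \eqref{e:ps} holds.

We may therefore choose, for each $j\in J'$, a coordinate $i(j)\leq k$ with $\nu^j_{i(j)}\geq1$. Then
\begin{equation}\label{e:single}
w_{i(j)}\leq d_j.
\end{equation}
The right-hand side of row $i(j)$ is $1$, so every other active column has entry zero in that row. In particular the indices $i(j)$ are distinct.

\subsubsection{Step 3: the denominator of $c'$}

Move the columns $(j,\nu^j)$, $j\in J'$, to the right-hand side of \eqref{e:sys}, which remains integral. Consider the matrix formed by the other active columns. Its rows $j\in J'$ and its rows $i(j)$ vanish. Its rows $j\in J''$ are non-zero and have disjoint supports, so they are independent. Hence we can complete the rows $j\in J''$ by a set of rows
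$$I\subset\{1,\dots,k\}\setminus\{i(j):j\in J'\}$$
to a non-singular square integer matrix $M$. (If no column remains, then $c'=0$, and we put $\det M=1$.) By Cramer's rule, $c'\det M$ is an integer. Since $c'<1$, \eqref{e:pair} gives
\begin{equation}\label{e:cramer}
1-A_k\geq1-c'\geq\frac1{|\det M|}.
\end{equation}

Multiply each row $i\in I$ of $M$ by $w_i$ and each row $j\in J''$ by $-d_j$. Then divide each column $(j,\nu)$ by $d_j$. In the resulting matrix, the positive entries of a column have sum at most $\langle w,\nu\rangle/d_j\leq1$. There is at most one negative entry in a column, and it equals $-1$. Recall that $d_0=1$, and that $\kappa_j\geq2$ and $d_j\leq1$ for $j\in J''$. By Lemma \ref{l:det},
$$|\det M|\prod_{i\in I}w_i\prod_{j\in J''}d_j\leq\prod_{j\in J''}d_j^{\kappa_j}\leq\prod_{j\in J''}d_j^2.$$
Using \eqref{e:single} and $w_i\leq1$, we obtain
$$\frac1{|\det M|}\geq\frac{\prod_{i\in I}w_i}{\prod_{j\in J''}d_j}
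\geq\frac{\prod_{i\in I}w_i}{\prod_{j\in J''}d_j}\prod_{j\in J'}\frac{w_{i(j)}}{d_j}\geq P_k.$$
Together with \eqref{e:cramer} this proves \eqref{e:ps}, and hence Proposition \ref{p:main}. \qed

\subsection{Proof of Proposition \ref{p:sym}}

Renumber the sets so that $d_0$ is the largest degree, and rescale so that $d_0=1$. Let $H_j(u)=\max_{\nu\in F_j}\langle u,\nu\rangle$. Since $\one$ is an interior point,
$$\langle u,\one\rangle<H_0(u)+H_1(u)+\dots+H_r(u)$$
on the unit sphere of $\R^m$. By compactness this remains true when $H_0$ is replaced by $cH_0$, for some $c\in(0,1)$. So \eqref{e:rep} holds, and Proposition \ref{p:main} gives
$$\sum_{j=0}^rd_j-|w|\geq1-\sigma_{m-r}=\frac1{s_{m-r+1}-1}.$$
This is the assertion. \qed

\subsection{Proof of Proposition \ref{p:LP}}

Put $m=n+r$. We may assume that $\gamma>0$.

By separation, \eqref{e:star} says that $\one$ lies in
$$t\conv E_0+\conv E_1+\dots+\conv E_r+\R^m_{\geq0}.$$
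So $\gamma$ is the maximum of $\sum_\nu x_{0,\nu}$ over the non-negative numbers $x_{j,\nu}$, $\nu\in E_j$, subject to
$$\mathbf q:=\sum_{j,\nu}x_{j,\nu}\,\nu\leq\one,\qquad\sum_{\nu\in E_j}x_{j,\nu}=1\quad(1\leq j\leq r).$$
Fix a maximizer. Put $G_j=\{\nu\in E_j:x_{j,\nu}>0\}$ and $p_j=\sum_\nu x_{j,\nu}\,\nu$. Let $W$ be the set of $u\in\R^m_{\geq0}$ such that
\begin{itemize}
\item $u_i=0$ whenever $q_i<1$;
\item $\langle u,\cdot\rangle$ is constant on each $G_j$, and equals $1$ on $G_0$.
\end{itemize}
By complementary slackness, $W$ contains every solution of the dual programme, so it is not empty. Choose $w\in W$ whose support $S$ is minimal, and let $d_j$ be the value of $\langle w,\cdot\rangle$ on $G_j$. Then $d_0=1$ and
\begin{equation}\label{e:value}
|w|=\langle w,\mathbf q\rangle=\gamma+\sum_{j=1}^rd_j.
\end{equation}

Suppose that $r_0$ of the numbers $d_j$ vanish. The corresponding $p_j$ are supported outside $S$, satisfy $|p_j|\geq1$, and have sum at most $\one$. So $r_0\leq m-\#S$. Discard these indices and number the others $0,1,\dots,r'$, where $r'=r-r_0$. Then
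\begin{equation}\label{e:dim}
\#S-r'\leq n.
\end{equation}
Let a bar now denote projection to $\R^S$. Put $F_0=\bar G_0\cup\{0\}$ and $F_j=\bar G_j$ for $1\leq j\leq r'$. We have $\bar p_0+\dots+\bar p_{r'}=\one$. We check the two hypotheses of Proposition \ref{p:sym} in $\R^S$.

The elements of $\bar G_j$ are non-zero, because $d_j>0$. Hence $|\bar p_0|\geq\gamma>0$ and $|\bar p_j|\geq1$ for $j\geq1$. A sum of $p$ of the vectors $\bar p_j$ therefore has coordinate sum greater than $p-1$, while each of its coordinates is at most $1$. So any $p$ of the sets $F_j$ involve at least $p$ coordinates.

Give the point $0\in F_0$ the coefficient $1-\gamma>0$. Then $\one$ is a sum of convex combinations of the sets $F_j$ in which every point has a positive coefficient. If $\one$ were not an interior point, a supporting functional $u\in\R^S\setminus\{0\}$ would therefore be constant on each $F_j$, and zero on $F_0$. Extend $u$ by zero to $\R^m$; it then vanishes on the discarded sets $G_j$. We have $w+tu\in W$ as long as $w+tu\geq0$. For a suitable real $t$ this vector has smaller support than $w$, a contradiction.

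Proposition \ref{p:sym}, \eqref{e:value} and \eqref{e:dim} now give
$$1-\gamma=\sum_{j=0}^{r'}d_j-|w|\geq\frac{\max_jd_j}{s_{\#S-r'+1}-1}\geq\frac1{s_{n+1}-1}.$$
Thus $\gamma\leq\sigma_n$. \qed

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{t:gap}}

Let $E_0$ be the set of minimal exponents, for the coordinatewise order, of the monomials occurring in $f_1,\dots,f_q$. Let $E_j$ be the corresponding set for $h_j$. These sets are finite by Dickson's lemma, and they do not contain $0$. We have $u(E_0)=u(f)$ and $u(E_j)=u(h_j)$.

By Lemma \ref{l:weights}, condition \eqref{e:star} holds for $t=0$ and for every $t<c_o(X,f)$. So $c_o(X,f)\leq\gamma$. By \eqref{e:detect}, it fails for $t=1$, so $\gamma<1$. Proposition \ref{p:LP} gives $c_o(X,f)\leq\gamma\leq\sigma_n$. \qed

\subsection{Proof of Corollary \ref{c:newton}}

We use the classical toric resolution \cite{Kho77}. Let $\pi$ be the toric modification given by a regular subdivision of the positive orthant which refines the normal fans of all the Newton polyhedra. By non-degeneracy, near $\pi^{-1}(o)$ the strict transform $\widetilde X$ of $X$ is smooth. On it, the toric divisors and the strict transform of $\{f_1=0\}$ have simple normal crossings.

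Let $u$ be the primitive generator of a ray whose divisor meets $\widetilde X\cap\pi^{-1}(o)$. Along this divisor, $f_1$ has order $u(f_1)$ and $\pi^*\omega_X$ has order $|u|-\sum u(h_j)-1$.

Suppose that \eqref{e:detect} holds for no weight. Then for every $t\in(0,1)$,
$$|u|-\sum u(h_j)-t\,u(f_1)>0.$$
Indeed, this is clear if $u(f_1)>0$, and if $u(f_1)=0$ it holds because $X$ is log terminal. Hence $|f_1|^{-2t}|\omega_X|^2$ is integrable near $o$ for all $t<1$, contrary to the assumption. So Theorem \ref{t:gap} applies. \qed

\subsection{Proof of Corollary \ref{c:val}}

Put $v=\operatorname{ord}_E$. By Izumi's theorem \cite{Iz85}, $v$ is comparable with the order of vanishing at $o$. In particular $\gr_E\mathcal O_n$ has dimension $n$. Write
$$\gr_E\mathcal O_n=\C[y_1,\dots,y_m]/(\bar h_1,\dots,\bar h_r),\qquad m=n+r,$$
where $y_i$ has degree $w_i>0$ and $\bar h_j$ is homogeneous of degree $d_j$. Lift the generators to $\mathcal O_n$. This defines a homomorphism $\phi:\mathcal O_m\to\mathcal O_n$ with $v(\phi(G))\geq w(G)$.

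\subsubsection{Step 1: lifting the presentation}

Let $g\in\mathcal O_n$ be non-zero. By successively subtracting weighted homogeneous polynomials in the generators, we can write $g=\phi(G)+g'$, where $G$ is a polynomial with $w(G)=v(g)$ and $v(g')$ is as large as we like. By Izumi's theorem, $g'$ then lies in as high a power of the maximal ideal as we like. It follows first that $\phi$ is surjective, and then that every $g$ has a preimage of weighted order exactly $v(g)$.

Since $v(\phi(\bar h_j))>d_j$, we can therefore add terms of higher weight to $\bar h_j$ to get $h_j\in\ker\phi$ with initial form $\bar h_j$. The initial form of any element of $\ker\phi$ lies in $(\bar h_1,\dots,\bar h_r)$. By successive approximation and Krull's intersection theorem, $\ker\phi=(h_1,\dots,h_r)$.

Thus $X=\{h_1=\dots=h_r=0\}$ is a copy of $(\C^n,o)$. Lift $f$ to a tuple $\tilde f$ with $w(\tilde f)=v(f)$.

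\subsubsection{Step 2: the log discrepancy}

The ring $\gr_E\mathcal O_n$ is a domain, so it is generically smooth. Hence there is a set $B$ of $n$ indices such that $\det(\partial\bar h_j/\partial y_i)_{i\notin B}$ is non-zero in it. Then $\delta=\det(\partial h_j/\partial y_i)_{i\notin B}$ satisfies
$$v(\phi(\delta))=\sum_jd_j-\sum_{i\notin B}w_i.$$
On $X$ we have $\bigwedge_{i\in B}dy_i=\pm\delta\,\omega_X$, and $\omega_X$ has no zeros. Along $E$, the left-hand side has order at least $\sum_{i\in B}w_i-1$, and the right-hand side has order $v(\phi(\delta))+A(E)-1$. Therefore
$$|w|-\sum_jw(h_j)\leq A(E)<v(f)=w(\tilde f),$$
and Theorem \ref{t:gap} applies. \qed

\subsection{Proof of Theorem \ref{t:vol}}

Let $Y=\operatorname{Spec}R\subset\C^m$, and let $F_j$ be the set of exponents occurring in $h_j$. As $R$ is a domain and there are no linear terms, $Y$ meets the torus $(\C^*)^m$. Any $p$ of the $h_j$ define a set of pure codimension $p$, so they involve at least $p$ variables.

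For $\Lambda\subset\{1,\dots,m\}$, let $\C^\Lambda$ be the subspace spanned by the corresponding coordinate axes. Call $\Lambda$ \emph{good} if $\C^\Lambda$ contains a point of $Y\setminus\{o\}$. If $u\geq0$ vanishes on $\Lambda$, then the orders $u(h_j)$ are unchanged by translations along $\C^\Lambda$. So Lemma \ref{l:weights}, applied with $c=0$ at such a point, gives
\begin{equation}\label{e:good}
|u|\geq\sum_{j=0}^ru(h_j)\qquad\text{if $u\geq0$ vanishes on a good set.}
\end{equation}

\subsubsection{Step 1: the lower bound for $a$}

We show that $\one$ is an interior point of $\sum_j\conv(F_j\cup\{0\})$. Put
$$H_j(u)=\max\Big\{0,\ \max_{\nu\in F_j}\langle u,\nu\rangle\Big\}.$$
We must show that $\sum H_j(u)>\langle u,\one\rangle$ for every non-zero $u\in\R^m$. Let $T=\max u_i/w_i$. The inequality is clear if $T\leq0$, so assume that $T>0$. For real $t$ put
$$u^t_i=\min\{u_i,tw_i\},\qquad\Lambda_t=\{i:u_i\geq tw_i\},\qquad G(t)=\sum_jH_j(u^t)-\langle u^t,\one\rangle.$$
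The function $G$ is continuous, and $G(0)\geq0$. We want $G(T)>0$. Let $t^*\leq T$ be the largest $t$ for which $\Lambda_t$ is good.

If $t^*>0$, then $u'=t^*w-u^{t^*}$ is non-negative and vanishes on $\Lambda_{t^*}$. By \eqref{e:good},
$$G(t^*)\geq\sum_j\big(t^*d_j-u'(h_j)\big)-t^*|w|+|u'|\geq t^*a>0.$$
It therefore suffices to show that $G$ is strictly increasing on $[\max\{t^*,0\},T]$.

Consider an open subinterval on which $\Lambda_t=\Lambda$ is constant. The set $\Lambda$ is non-empty and not good. Each $H_j(u^t)$ is non-decreasing in $t$, and it equals $td_j$ if $h_j|_{\C^\Lambda}\neq0$. So the slope of $G$ is at least
\begin{equation}\label{e:slope}
\sum_{j:\ h_j|_{\C^\Lambda}\neq0}d_j-\sum_{i\in\Lambda}w_i.
\end{equation}
For every $B\subset\Lambda$, the $h_j$ have no common zero on $\C^B\setminus\{o\}$, so at least $\#B$ of them are non-zero on $\C^B$. By Hall's theorem, there is an injection $i\mapsto j(i)$ on $\Lambda$ such that $y_i$ occurs in $h_{j(i)}|_{\C^\Lambda}$. As there are no linear terms, $d_{j(i)}>w_i$. Hence \eqref{e:slope} is positive, and $\one$ is an interior point.

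Apply Proposition \ref{p:sym} to the sets $F_j\cup\{0\}$. Since $m-r=k+2$, we get
\begin{equation}\label{e:a}
a\geq\frac d{s_{k+3}-1}.
\end{equation}

\subsubsection{Step 2: the differences of exponents}

Let $D_j=\{\nu-\nu':\nu,\nu'\in F_j\}\subset w^\perp$. We claim that these sets together span $w^\perp$.

If not, there is $u\in\R^m$, not proportional to $w$, which is constant on each $F_j$. On the vector space of weights that are constant on each $F_j$, the function
$$\ell(u)=\sum_j\langle u,F_j\rangle-\langle u,\one\rangle$$
is linear, and $\ell(w)=a$. Let $T>T'$ be the maximum and the minimum of $u_i/w_i$. Put $u'=Tw-u$ and $u''=u-T'w$. Both are non-negative.

The flow $y_i\mapsto e^{-tu'_i}y_i$ preserves $Y$. Applying it to a point of $Y\cap(\C^*)^m$ and letting $t\to+\infty$, we see that $\{i:u'_i=0\}$ is good. Hence $\ell(u')\leq0$ by \eqref{e:good}. Likewise $\ell(u'')\leq0$. Adding these gives $(T-T')a\leq0$, a contradiction. This proves the claim.

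Moreover, any $p$ of the sets $D_j$ span a space of dimension at least $p$. Otherwise the corresponding $h_j$, divided by monomials, would be pulled back from a quotient torus of dimension less than $p$. Their common zero set in $(\C^*)^m$, which is not empty, would then have codimension less than $p$.

By Rado's theorem on independent transversals \cite{Rado42}, we can choose linearly independent vectors, one from each $D_j$. Extend them by further elements of $\bigcup D_j$ to a basis of $w^\perp$. This basis has $m-1=(r+1)+k$ elements.

\subsubsection{Step 3: the volume}

Take this basis as the columns of an $m\times(m-1)$ integer matrix, and let $M$ be obtained by deleting the first row. The vector of signed maximal minors is a non-zero integer multiple of the primitive vector $w$. So $|\det M|\geq w_1$.

Multiply the row of $M$ corresponding to $y_i$ by $w_i$, and divide each column taken from $D_j$ by $d_j$. Every column becomes a difference of two substochastic vectors. Lemma \ref{l:det} gives
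$$w_1\cdots w_m\leq|\det M|\,w_2\cdots w_m\leq d^{\,k}\,d_0\cdots d_r.$$
By \eqref{e:vol} and \eqref{e:a},
$$(K_V+\Delta)^k\geq\Big(\frac ad\Big)^k\geq\frac1{(s_{k+3}-1)^k}.$$
This completes the proof of Theorem \ref{t:vol}. \qed

\end{document}
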